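\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\ab}{\bar\alpha}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\title{A Convexity Proof of Uniqueness and Sharp Stability\\
for Singular Moser-Trudinger Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the small-parameter theorems of Guo and Liu for
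the singular Moser-Trudinger inequality on a bounded planar domain.
For the weight $|x|^{-2\beta}$, $0\le\beta<1$, and small $\alpha>0$, these
theorems assert that the maximizer is unique up to sign, expand the sharp
stability constant
\[
 C_\alpha=\frac\alpha2\left(\frac1{\mu_1}-\frac1{\mu_2}\right)+O(\alpha^2)
\]
to second order, and identify the functions that attain it. We split a
competitor into its components parallel and orthogonal to a maximizer.
Convexity of the exponential separates the two components, and the
Euler-Lagrange equation cancels the leading cross term. The resulting
inequality holds on the whole unit ball. It gives uniqueness, the exact
value of $C_\alpha$ and the cases of equality at once, in an explicit
range of $\alpha$, with no use of rotations or of the second variation.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Fix a bounded connected open set $\Omega\subset\R^2$ with $0\in\Omega$ and
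a number $\beta\in[0,1)$. No regularity of $\partial\Omega$ is needed. Put
\[
 dm=|x|^{-2\beta}\,dx,\qquad \ab=4\pi(1-\beta),\qquad
 \ip uv=\int_\Omega\nabla u\cdot\nabla v\,dx.
\]
The inner product $\ip\cdot\cdot$ defines the norm, the distance and the
relation $\perp$ in $H=H_0^1(\Omega)$, and $B$ is the closed unit ball
of $H$. For $0<\alpha\le\ab$ we study
\[
 S_\alpha=\sup_{u\in B}J_\alpha(u),\qquad
 J_\alpha(u)=\int_\Omega e^{\alpha u^2}\,dm,
\]
and the set $\M_\alpha$ of its maximizers. The Euler-Lagrange equation is
\begin{equation}\label{eq:EL}
 -\Delta u=\lambda|x|^{-2\beta}ue^{\alpha u^2},\qquad
 u\in H,\quad \norm u=1,\qquad
 \lambda^{-1}=\int_\Omega u^2e^{\alpha u^2}\,dm.
\end{equation}

The finiteness of $S_\alpha$ goes back to Trudinger \cite{Trudinger} and
Moser \cite{Moser} when $\beta=0$. For general $\beta$,
Adimurthi--Sandeep \cite{AS} proved that
\begin{equation}\label{eq:AS}
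 A:=S_{\ab}<\infty.
\end{equation}
Apart from textbook facts, this is the only result that our proofs quote.
Critical extremals were found by Carleson--Chang \cite{CC} and Flucher
\cite{Flucher} without the weight, and by Csat\'o--Roy \cite{CR} and
Yang--Zhu \cite{YZ} with it.

Bianchi--Egnell \cite{BE}, answering a question of Brezis--Lieb \cite{BL},
bounded the Sobolev deficit from below by the squared distance to the
extremals. K\"onig \cite{Konig1,Konig2} proved that the best constant in
their estimate is attained and lies below the local one. For the
unweighted Moser-Trudinger inequality,
Andrade--de~Oliveira--do~\'O--Macedo--Ratzkin
\cite[Theorem~1]{Andrade} obtained quadratic stability for small $\alpha$
by contradiction, with an unspecified constant. Li--Sun \cite{LiSun}
proved uniqueness and quadratic stability on the disk at the critical
exponent, and Cassani--Zhang--Zhu \cite{CZZ} proved uniqueness up to
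symmetries for the subcritical inequality in the whole plane. Uniqueness
for power nonlinearities close to an eigenvalue problem is an older
theme; see Lin \cite{Lin} and Brasco--Lindgren \cite{BrL}.

The closest work is that of Guo--Liu \cite{GL}, who determined the sharp
constant for small $\alpha$. They rotate the maximizer onto the first
eigenfunction and use $C^2$ estimates to compare the rotated stability
quotient with that of the limiting quadratic form. They then divide the
sphere into two regions, differentiate the quotient in one of them,
expand the rotation in $\alpha$, and finally pass from the sphere to the
ball \cite[Section~3]{GL}.

We reprove their three small-parameter theorems
\cite[Theorems~1.1--1.3]{GL} in full, replacing these steps by one
application of convexity. The statements below are theirs. What is new
is the proof, together with an explicit range for its non-asymptotic
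conclusions. We do not treat the further results of \cite{GL} on the disk
and on finite-power stability.

Let $\mu_1<\mu_2$ be the two lowest eigenvalues of
$-\Delta u=\mu|x|^{-2\beta}u$ in $H$. Let $\phi>0$ be the first
eigenfunction with $\norm\phi=1$, and let $E_2$ be the eigenspace of
$\mu_2$, which may have any finite dimension. Write
\[
 Q(u)=\int_\Omega u^2\,dm,\qquad P(u)=\int_\Omega u^4\,dm,\qquad
 P_2=\max_{\eta\in E_2,\ \norm\eta=1}P(\eta),
\]
and let $\mathcal K_2$ be the set on which the last maximum is reached.
Constants, including those in $O(\cdot)$, depend only on $\Omega$ and
$\beta$. In the three theorems, $0<\alpha<\alpha_0$ for a suitable
$\alpha_0=\alpha_0(\Omega,\beta)\in(0,\ab)$.

\begin{theorem}\label{thm:unique}
There is a function $u_\alpha>0$ such that
$\M_\alpha=\{u_\alpha,-u_\alpha\}$. It solves \eqref{eq:EL} with a
multiplier $\lambda_\alpha$, and
$\alpha\mapsto(u_\alpha,\lambda_\alpha)\in H\times\R$ is smooth up to
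$\alpha=0$, with
\begin{align}
 u_\alpha&=\phi+\alpha\psi+O(\alpha^2)\quad\text{in }H,\label{eq:u-exp}\\
 \lambda_\alpha&=\mu_1-\alpha\mu_1^2P(\phi)+O(\alpha^2),\label{eq:l-exp}\\
 S_\alpha&=m(\Omega)+\frac\alpha{\mu_1}+\frac{\alpha^2}2P(\phi)
           +O(\alpha^3).\label{eq:S-exp}
\end{align}
Here $\psi$ is the only function in $H$ that is orthogonal to $\phi$ and
satisfies, in the weak sense,
\begin{equation}\label{eq:psi}
 -\Delta\psi-\mu_1|x|^{-2\beta}\psi
   =|x|^{-2\beta}\bigl(\mu_1\phi^3-\mu_1^2P(\phi)\phi\bigr).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:sharp}
The best constant
\begin{equation}\label{eq:C}
 C_\alpha=\inf_{u\in B\setminus\M_\alpha}
     \frac{S_\alpha-J_\alpha(u)}{\dist(u,\M_\alpha)^2}
\end{equation}
in the inequality
$S_\alpha-J_\alpha(u)\ge C_\alpha\min_\pm\norm{u\mp u_\alpha}^2$,
$u\in B$, is positive, and
\begin{equation}\label{eq:C-exp}
 C_\alpha=\frac\alpha2\left(\frac1{\mu_1}-\frac1{\mu_2}\right)
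     +\frac{\alpha^2}4\bigl(P(\phi)-P_2\bigr)+O(\alpha^3).
\end{equation}
Restricting \eqref{eq:C} to $\norm u=1$ gives the same constant.
\end{theorem}

The best constant also has an exact expression, which determines the
cases of equality.

\begin{theorem}\label{thm:attain}
We have
\begin{equation}\label{eq:exact}
 C_\alpha=\frac12\Bigl(S_\alpha
        -\max_{\norm w=1,\ w\perp u_\alpha}J_\alpha(w)\Bigr).
\end{equation}
The minimizers in \eqref{eq:C} form the nonempty compact set
\[
 \mathcal A_\alpha=\{w\in H:\norm w=1,\ w\perp u_\alpha,\
                  J_\alpha(w)=S_\alpha-2C_\alpha\}.
\]
Each $w\in\mathcal A_\alpha$ takes both signs and satisfies
$\dist(w,\M_\alpha)=\sqrt2$. Moreover, as $\alpha\downarrow0$,
\begin{equation}\label{eq:select}
 \sup_{w\in\mathcal A_\alpha}\dist(w,E_2)=O(\alpha),\qquad
 \sup_{w\in\mathcal A_\alpha}\dist(w,\mathcal K_2)\to0.
\end{equation}
\end{theorem}

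The idea is as follows. Let $v$ be a maximizer, and write a competitor as
$u=tv+sw$ with $t^2+s^2=1$ and $w\perp v$. Up to the cross term $2tsvw$,
the function $u^2$ is a convex combination of $v^2$ and $w^2$. Hence
$J_\alpha(u)$ is at most $t^2J_\alpha(v)+s^2J_\alpha(w)$ plus an error,
and \eqref{eq:EL} reduces this error to $O(\alpha^2ts^2)$. The factor
$s^2$ makes it harmless near $v$, and the factor $t$ makes it vanish on
$v^\perp$, where the best constant is attained. Everything in the three
theorems, except smoothness and the asymptotic statements, is obtained in
this way for
\begin{equation}\label{eq:alpha1}
 0<\alpha\le\alpha_1:=\frac{g}{74K},\qquad\text{where}\quad
 g=\frac1{\mu_1}-\frac1{\mu_2},\quad K=\frac A{\ab^2}.
\end{equation}

Interpolation between squares is familiar from the hidden convexity of
the Dirichlet integral \cite{BBL,BF}, although that principle is not used
here. Convexity of the exponential along rays from the origin appears in
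\cite[Lemma~3.5]{GL}. For the asymptotic statements we keep two ideas
from \cite{GL}: the implicit function theorem at the first eigenfunction,
and a completion of the square near $E_2$.

Section~\ref{sec:unique} establishes the convexity inequality and deduces
Theorem~\ref{thm:unique}. Section~\ref{sec:sharp} evaluates the maximum
in \eqref{eq:exact} and proves Theorems~\ref{thm:sharp}
and~\ref{thm:attain}.

\section{Convexity and uniqueness of maximizers}\label{sec:unique}

\subsection{Spectral and moment estimates}

The weight belongs to $L^p(\Omega)$ for some $p>1$. By H\"older's
inequality and Rellich's theorem, $H$ embeds compactly in $L^q(m)$ for
all $q<\infty$. Thus $\ip{Tu}h=\int uh\,dm$ defines a compact positive
operator $T$ on $H$, whose eigenvalues are the reciprocals of the weighted
Dirichlet eigenvalues. As usual, the strong maximum principle shows that
$\mu_1$ is simple. Let $\mu'$ be the smallest eigenvalue above $\mu_2$,
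put $\gamma=1/\mu_2-1/\mu'>0$, and let $\Pi$ be the orthogonal projection
onto $E_2$. Expanding $u\in B$ in eigenfunctions, we get
\begin{align}
 Q(u)&\le\mu_2^{-1}+g\ip u\phi^2,\label{eq:spec1}\\
 Q(u)&\le\mu_2^{-1}+\mu_1^{-1}\ip u\phi^2
            -\gamma\bigl(1-\norm{\Pi u}^2\bigr).\label{eq:spec2}
\end{align}

\begin{lemma}\label{lem:moments}
For $0<\alpha\le\ab/8$ and $u,v,w\in B$,
\begin{gather}
 0\le J_\alpha(u)-m(\Omega)-\alpha Q(u)\le K\alpha^2,\label{eq:first}\\
 J_\alpha(u)=m(\Omega)+\alpha Q(u)+\tfrac12\alpha^2P(u)+O(\alpha^3),
 \qquad |P(u)-P(v)|\le8K\norm{u-v},\label{eq:second}\\
 \left|\int_\Omega vw\bigl(e^{\alpha u^2}-e^{\alpha v^2}\bigr)\,dm\right|
      \le6K\alpha\norm{u-v}.\label{eq:cross}
\end{gather}
Define $N(\alpha,u)\in H$ by
$\ip{N(\alpha,u)}h=\int ue^{\alpha u^2}h\,dm$. Then $J$ and $N$ are
smooth on $\{(\alpha,u)\in\R\times H:|\alpha|\norm u^2<\ab\}$, and
$\nabla J_\alpha=2\alpha N(\alpha,\cdot)$.
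\end{lemma}

\begin{proof}
By \eqref{eq:AS}, $\sum_{k\ge0}\frac{\ab^k}{k!}\int u^{2k}\,dm\le A$ for
$u\in B$. Put $\rho=\alpha/\ab$. The terms of order $k\ge n$ in the power
series of $J_\alpha(u)$ then add up to at most $A\rho^n$. This gives
\eqref{eq:first} and the expansion in \eqref{eq:second}. Keeping a single
term and using H\"older's inequality, we also obtain
\begin{equation}\label{eq:moment}
 \int_\Omega|h_1\cdots h_{2k}|\,dm
      \le A\,k!\,\ab^{-k}\norm{h_1}\cdots\norm{h_{2k}},\qquad h_j\in H.
\end{equation}
Now $u^{2k}-v^{2k}$ is $u-v$ times a sum of $2k$ monomials in $u,v$. So
\eqref{eq:moment} gives the Lipschitz bound for $P$, and it bounds the
left side of \eqref{eq:cross} by
\[
 \sum_{k\ge1}\frac{\alpha^k}{k!}\,2k\,\frac{A(k+1)!}{\ab^{k+1}}\norm{u-v}
   =\frac{4K\alpha}{(1-\rho)^3}\norm{u-v}\le6K\alpha\norm{u-v}.
\]
Finally, by \eqref{eq:moment} the power series of $J$ and $N$, and all
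their termwise derivatives, converge locally uniformly in the stated
region.
\end{proof}

\begin{lemma}\label{lem:exist}
Let $0<\alpha\le\ab/8$, and let $X\ne\{0\}$ be a closed subspace of $H$.
The maximizers of $J_\alpha$ on $B\cap X$ form a nonempty compact subset
of the unit sphere. Each $v\in\M_\alpha$ solves \eqref{eq:EL}, and
therefore
\begin{equation}\label{eq:orth}
 \int_\Omega vw\,e^{\alpha v^2}\,dm=0\qquad\text{for all }w\perp v.
\end{equation}
\end{lemma}

\begin{proof}
On $B$, the functional $J_\alpha$ is the uniform limit of the partial
sums of its series, and these are weakly sequentially continuous. Hence
the set of maximizers is nonempty and weakly sequentially compact. Since
$J_\alpha$ increases strictly along rays from the origin, this set lies
on the unit sphere, where weak convergence is strong. For
$v\in\M_\alpha$, Lagrange's rule makes $N(\alpha,v)$ a multiple of $v$.
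Pairing with $v$ gives \eqref{eq:EL}, and pairing with $w$ gives
\eqref{eq:orth}.
\end{proof}

\subsection{The convexity inequality}

\begin{lemma}\label{lem:convex}
Let $0<\alpha\le\ab/8$, $v\in\M_\alpha$ and $w\in B\cap v^\perp$. If
$t,s\ge0$ and $t^2+s^2=1$, then
\[
 J_\alpha(tv+sw)\le t^2J_\alpha(v)+s^2J_\alpha(w)+18K\alpha^2\,ts^2.
\]
\end{lemma}

\begin{proof}
Put $u=tv+sw\in B$. The tangent line inequality $e^a\le e^b+(a-b)e^a$,
followed by convexity, gives pointwise
\begin{align*}
 e^{\alpha u^2}
 &\le e^{\alpha(t^2v^2+s^2w^2)}+2\alpha ts\,vw\,e^{\alpha u^2}\\
 &\le t^2e^{\alpha v^2}+s^2e^{\alpha w^2}+2\alpha ts\,vw\,e^{\alpha u^2}.
\end{align*}
Integrate this inequality. By \eqref{eq:orth} and \eqref{eq:cross},
\[
 \int_\Omega vw\,e^{\alpha u^2}\,dm
   =\int_\Omega vw\bigl(e^{\alpha u^2}-e^{\alpha v^2}\bigr)\,dm
   \le6K\alpha\norm{u-v}.
\]
It remains to note that $\norm{u-v}^2\le2(1-t)\le2s^2$ and
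$12\sqrt2<18$.
\end{proof}

\begin{proposition}\label{prop:main}
Let $0<\alpha\le\alpha_1$ and $v\in\M_\alpha$, and set
$D=S_\alpha-\max_{B\cap v^\perp}J_\alpha$. Then $D>0$, and
\begin{equation}\label{eq:main}
 S_\alpha-J_\alpha(u)\ge D\,(1-t)\Bigl(1+\frac t2\Bigr)
 \qquad\text{for all }u\in B,\text{ where }t=|\ip uv|.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:moment}, $g<Q(\phi)\le A/\ab$. Hence $\alpha_1<\ab/8$, and
the preceding lemmas apply. For $w\in B\cap v^\perp$, Bessel's inequality
gives $\ip v\phi^2+\ip w\phi^2\le1$, so \eqref{eq:spec1} yields
Ky Fan's bound $Q(v)+Q(w)\le\mu_1^{-1}+\mu_2^{-1}$ \cite{Fan}. By
\eqref{eq:first},
\[
 S_\alpha+J_\alpha(w)\le2m(\Omega)+\frac\alpha{\mu_1}+\frac\alpha{\mu_2}
     +2K\alpha^2,\qquad
 S_\alpha\ge J_\alpha(\phi)\ge m(\Omega)+\frac\alpha{\mu_1}.
\]
Subtracting the first inequality from twice the second, we find
\[
 D\ge\alpha g-2K\alpha^2\ge72K\alpha^2.
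\]

Now let $u\in B$. As $J_\alpha$ is even, we may assume $t=\ip uv\ge0$.
If $t=1$, then $u=v$ and \eqref{eq:main} is trivial. Otherwise put
$s=\sqrt{1-t^2}$ and $w=(u-tv)/s\in B\cap v^\perp$.
Lemma~\ref{lem:convex} gives
\[
 S_\alpha-J_\alpha(u)\ge s^2\bigl(D-18K\alpha^2t\bigr)
   \ge D\,(1-t)(1+t)\Bigl(1-\frac t4\Bigr)
   \ge D\,(1-t)\Bigl(1+\frac t2\Bigr).\qedhere
\]
\end{proof}

\subsection{Uniqueness and the maximizing branch}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $0<\alpha\le\alpha_1$. The absolute value of a maximizer is a
maximizer, so we may choose $u_\alpha\ge0$ in $\M_\alpha$. By
\eqref{eq:main} with $v=u_\alpha$, every maximizer has $t=1$ and thus
equals $\pm u_\alpha$. We have $u_\alpha e^{\alpha u_\alpha^2}\in L^2(m)$
by \eqref{eq:AS}, and $|x|^{-\beta}\in L^q(\Omega)$ for some $q>2$. So
$-\Delta u_\alpha$ is nonnegative and belongs to $L^p(\Omega)$ for some
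$p>1$. Hence $u_\alpha$ is continuous and superharmonic in $\Omega$, and
therefore positive.

From $J_\alpha(u_\alpha)\ge J_\alpha(\phi)$ and \eqref{eq:first} we get
$Q(u_\alpha)\ge\mu_1^{-1}-K\alpha$. By \eqref{eq:spec1}, this forces
$\ip{u_\alpha}\phi^2\to1$ as $\alpha\downarrow0$. Since
$\ip{u_\alpha}\phi=\mu_1\int u_\alpha\phi\,dm>0$, it follows that
$u_\alpha\to\phi$ in $H$. The smooth map
\[
 G(\alpha,u)=N(\alpha,u)-\ip{N(\alpha,u)}u\,u
\]
vanishes at $(\alpha,u_\alpha)$ and at $(0,\phi)$. As $N(0,\cdot)=T$,
\[
 \partial_uG(0,\phi)h=Th-\mu_1^{-1}h-2\mu_1^{-1}\ip h\phi\,\phi.
\]
This self-adjoint operator equals $-2/\mu_1$ on $\R\phi$ and is at most
$-g$ on $\phi^\perp$, so it is invertible. By the implicit function
theorem, the zeros of $G$ near $(0,\phi)$ form a smooth graph over
$\alpha$. This graph contains $(\alpha,u_\alpha)$ for
$0<\alpha<\alpha_0$ if $\alpha_0\le\alpha_1$ is small. Thus $u_\alpha$
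and $\lambda_\alpha=\ip{N(\alpha,u_\alpha)}{u_\alpha}^{-1}$ are smooth up
to $\alpha=0$, and \eqref{eq:u-exp} holds with
$\psi=\partial_\alpha u_\alpha|_{\alpha=0}$.

Since $\norm{u_\alpha}=1$, we have $\psi\perp\phi$, that is,
$\int\phi\psi\,dm=0$. Consequently
\[
 Q(u_\alpha)=\mu_1^{-1}+O(\alpha^2),\qquad
 P(u_\alpha)=P(\phi)+O(\alpha).
\]
Inserting these in \eqref{eq:second} and in
$\lambda_\alpha^{-1}=Q(u_\alpha)+\alpha P(u_\alpha)+O(\alpha^2)$ gives
\eqref{eq:S-exp} and \eqref{eq:l-exp}. The derivative of
$u_\alpha=\lambda_\alpha N(\alpha,u_\alpha)$ at $\alpha=0$ is the weak
form of \eqref{eq:psi}. Two solutions of \eqref{eq:psi} differ by a
multiple of $\phi$, so only one is orthogonal to $\phi$.
\end{proof}

\section{The orthogonal maximum and the sharp constant}\label{sec:sharp}

For $0<\alpha\le\alpha_1$, let $S_\alpha^\perp$ be the maximum of
$J_\alpha$ on $B\cap u_\alpha^\perp$, and let $\mathcal W_\alpha$ be the
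set on which it is reached. By Lemma~\ref{lem:exist}, $\mathcal W_\alpha$
is a nonempty compact set of unit vectors.

\begin{lemma}\label{lem:perp}
As $\alpha\downarrow0$,
\begin{equation}\label{eq:perp}
 S_\alpha^\perp=m(\Omega)+\frac\alpha{\mu_2}+\frac{\alpha^2}2P_2
      +O(\alpha^3).
\end{equation}
For each $w\in\mathcal W_\alpha$ there is a unit vector $\eta\in E_2$
with $\norm{w-\eta}=O(\alpha)$ and $P_2-P(\eta)=O(\alpha)$, uniformly
in $w$.
\end{lemma}

\begin{proof}
Fix $\zeta\in\mathcal K_2$ and put
$\delta=\ip\zeta{u_\alpha}=\ip\zeta{u_\alpha-\phi}=O(\alpha)$. The
function $z=\zeta-\delta u_\alpha$ lies in $B\cap u_\alpha^\perp$, and
\[
 Q(z)=\frac{1-2\delta^2}{\mu_2}+\delta^2Q(u_\alpha)
     =\frac1{\mu_2}+O(\alpha^2),\qquad P(z)=P_2+O(\alpha).
\]
By \eqref{eq:second}, $S_\alpha^\perp\ge J_\alpha(z)$ gives the lower
bound in \eqref{eq:perp}.

Now let $w\in\mathcal W_\alpha$, so that
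$\ip w\phi=\ip w{\phi-u_\alpha}=O(\alpha)$. Choose a unit vector
$\eta\in E_2$ with $\Pi w=\norm{\Pi w}\eta$, and put $d=\norm{w-\eta}$.
Then $d^2=2(1-\norm{\Pi w})\le2(1-\norm{\Pi w}^2)$. By \eqref{eq:spec2}
and \eqref{eq:second},
\[
 Q(w)\le\frac1{\mu_2}-\frac\gamma2d^2+O(\alpha^2),\qquad
 P(w)\le P(\eta)+8Kd.
\]
Insert these bounds in the expansion \eqref{eq:second} of
$J_\alpha(w)=S_\alpha^\perp$. Since
$4K\alpha^2d\le\frac\gamma4\alpha d^2+16K^2\alpha^3/\gamma$, we obtain
\[
 S_\alpha^\perp\le m(\Omega)+\frac\alpha{\mu_2}+\frac{\alpha^2}2P(\eta)
      -\frac\gamma4\alpha d^2+O(\alpha^3).
\]
As $P(\eta)\le P_2$, this proves \eqref{eq:perp}. Comparison with the
lower bound also gives
\[
 \frac\gamma4d^2+\frac\alpha2\bigl(P_2-P(\eta)\bigr)=O(\alpha^2).
\]
Both terms on the left are nonnegative, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
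Apply Proposition~\ref{prop:main} with $v=u_\alpha$ and
$D=S_\alpha-S_\alpha^\perp>0$. For $u\in B\setminus\M_\alpha$ and
$t=|\ip u{u_\alpha}|$, we have
$0<\dist(u,\M_\alpha)^2=1+\norm u^2-2t\le2(1-t)$. Hence
\begin{equation}\label{eq:quotient}
 \frac{S_\alpha-J_\alpha(u)}{\dist(u,\M_\alpha)^2}
      \ge\frac D2\Bigl(1+\frac t2\Bigr).
\end{equation}
At a unit vector $w\in\mathcal W_\alpha$, the numerator is $D$ and the
denominator is $2$. So the infimum equals $D/2$, both on the ball and on
the sphere. Subtracting \eqref{eq:perp} from \eqref{eq:S-exp} gives
\eqref{eq:C-exp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:attain}]
The identity $C_\alpha=D/2$ is \eqref{eq:exact}, and it shows that
$\mathcal A_\alpha=\mathcal W_\alpha$. We have just seen that each
element of this nonempty compact set minimizes \eqref{eq:C} and has
distance $\sqrt2$ from $\M_\alpha$. Conversely, let $u$ minimize
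\eqref{eq:C}. Then \eqref{eq:quotient} forces $t=0$, and
$S_\alpha-J_\alpha(u)=\frac D2(1+\norm u^2)\le D$. Thus
$u\in\mathcal W_\alpha$.

Since $u_\alpha>0$, identity \eqref{eq:orth} shows that every nonzero
$w\perp u_\alpha$ takes both signs. The first part of \eqref{eq:select}
is contained in Lemma~\ref{lem:perp}. For the second, fix
$\varepsilon>0$. By compactness, $P_2-P$ has a positive lower bound on
the unit vectors of $E_2$ at distance at least $\varepsilon$ from
$\mathcal K_2$. For small $\alpha$, the vectors $\eta$ of
Lemma~\ref{lem:perp} therefore lie within $\varepsilon$ of
$\mathcal K_2$. So $\dist(w,\mathcal K_2)\le\varepsilon+O(\alpha)$,
uniformly for $w\in\mathcal A_\alpha$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:convex} also recovers the global-to-local ratio found in
\cite{GL}. Let $C_\alpha^{\rm loc}$ be the lower limit of the quotient in
\eqref{eq:C} as $u\to u_\alpha$ on the unit sphere. There, the lemma
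bounds the quotient from below by $\frac{1+t}2(D-18K\alpha^2)$, so
$C_\alpha^{\rm loc}\ge D-18K\alpha^2$. Along the arc
$\cos\theta\,u_\alpha+\sin\theta\,w$ with $w\in\mathcal W_\alpha$,
Taylor's formula and \eqref{eq:orth} show that the quotient tends, as
$\theta\to0$, to
\[
 \alpha\int_\Omega\bigl(u_\alpha^2-w^2-2\alpha u_\alpha^2w^2\bigr)
          e^{\alpha u_\alpha^2}\,dm
   =\alpha\bigl(Q(u_\alpha)-Q(w)\bigr)+O(\alpha^2)=D+O(\alpha^2).
\]
Thus $C_\alpha^{\rm loc}=2C_\alpha+O(\alpha^2)$, and
$C_\alpha/C_\alpha^{\rm loc}=\frac12+O(\alpha)$.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AS} Adimurthi and K.~Sandeep, A singular Moser-Trudinger
embedding and its applications, \emph{NoDEA Nonlinear Differential
Equations Appl.} 13 (2007), 585--603.

\bibitem{Andrade} J.~H.~Andrade, J.~F.~de~Oliveira, J.~M.~do~\'O,
A.~C.~Macedo and J.~Ratzkin, Quantitative stability for the
Trudinger--Moser inequality, arXiv:2605.03668 (2026).

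\bibitem{BBL} R.~Benguria, H.~Brezis and E.~H.~Lieb, The
Thomas--Fermi--von Weizs\"acker theory of atoms and molecules,
\emph{Comm. Math. Phys.} 79 (1981), 167--180.

\bibitem{BE} G.~Bianchi and H.~Egnell, A note on the Sobolev inequality,
\emph{J. Funct. Anal.} 100 (1991), 18--24.

\bibitem{BF} L.~Brasco and G.~Franzina, Convexity properties of Dirichlet
integrals and Picone-type inequalities, \emph{Kodai Math. J.} 37 (2014),
769--799.

\bibitem{BrL} L.~Brasco and E.~Lindgren, Uniqueness of extremals for some
sharp Poincar\'e-Sobolev constants, arXiv:2201.03394 (2022).

\bibitem{BL} H.~Brezis and E.~H.~Lieb, Sobolev inequalities with
remainder terms, \emph{J. Funct. Anal.} 62 (1985), 73--86.

\bibitem{CC} L.~Carleson and S.-Y.~A.~Chang, On the existence of an
extremal function for an inequality of J.~Moser, \emph{Bull. Sci. Math.}
110 (1986), 113--127.

\bibitem{CZZ} D.~Cassani, X.~Zhang and R.~Zhu, Uniqueness and
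nondegeneracy of extremals for the Trudinger--Moser inequality in the
plane, arXiv:2612.03450 (2026).

\bibitem{CR} G.~Csat\'o and P.~Roy, Extremal functions for the singular
Moser-Trudinger inequality in 2 dimensions, \emph{Calc. Var. Partial
Differential Equations} 54 (2015), 2341--2366.

\bibitem{Fan} K.~Fan, On a theorem of Weyl concerning eigenvalues of
linear transformations I, \emph{Proc. Nat. Acad. Sci. U.S.A.} 35 (1949),
652--655.

\bibitem{Flucher} M.~Flucher, Extremal functions for the Trudinger-Moser
inequality in 2 dimensions, \emph{Comment. Math. Helv.} 67 (1992),
471--497.

\bibitem{GL} K.~Guo and Y.~Liu, Unique positive extremals and sharp
stability constants for singular Moser-Trudinger inequalities,
arXiv:2610.38592 (2026).

\bibitem{Konig1} T.~K\"onig, On the sharp constant in the Bianchi--Egnell
stability inequality, arXiv:2210.08482 (2022).

\bibitem{Konig2} T.~K\"onig, Stability for the Sobolev inequality:
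existence of a minimizer, arXiv:2211.14185 (2022).

\bibitem{LiSun} J.~Li and W.~Sun, A dual variational principle for the
Moser--Trudinger inequality: existence, uniqueness and stability of
extremals, arXiv:2610.25375 (2026).

\bibitem{Lin} C.-S.~Lin, Uniqueness of least energy solutions to a
semilinear elliptic equation in $\R^2$, \emph{Manuscripta Math.} 84
(1994), 13--19.

\bibitem{Moser} J.~Moser, A sharp form of an inequality by N.~Trudinger,
\emph{Indiana Univ. Math. J.} 20 (1971), 1077--1092.

\bibitem{Trudinger} N.~S.~Trudinger, On imbeddings into Orlicz spaces and
some applications, \emph{J. Math. Mech.} 17 (1967), 473--483.

\bibitem{YZ} Y.~Yang and X.~Zhu, Blow-up analysis concerning singular
Trudinger-Moser inequalities in dimension two, \emph{J. Funct. Anal.} 272
(2017), 3347--3374.

\end{thebibliography}
\end{document}
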